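\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\sC}{\mathsf C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\gN}{\mathbf N}
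\newcommand{\gS}{\mathbf S}
\newcommand{\gW}{\mathbf W}
\newcommand{\gE}{\mathbf E}
\newcommand{\gA}{\mathbf A}
\newcommand{\gZ}{\mathbf Z}
\newcommand{\SBim}{\mathbf{SBim}}
\newcommand{\proj}{\textup{-proj}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[Bordered algebras as universal deformations]{Ozsv\'ath--Szab\'o bordered algebras as universal deformations of subquotients of category $\mathcal O$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lauda and Manion proved that Ozsv\'ath--Szab\'o's bordered algebra is a flat deformation of the regular block of Sartori's subquotient of category $\cO$. We extend their theorem to all integral blocks and determine which deformation it is. It is the one given by Soergel's deformed category $\cO$, as they expected. It carries an action of singular Soergel bimodules over $\Z$, and it is the universal deformation of Sartori's algebra together with its categorical Hecke action. Universality fails in general if the action is forgotten. As an application, we show that Ozsv\'ath--Szab\'o's crossing bimodules are Rouquier complexes, for any number of strands and all orientations.
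\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The link homologies categorifying quantum $\mathfrak{sl}(N)$ invariants can be built from category $\cO$ or from Soergel bimodules, with a crossing acting by a Rouquier complex \cite{Rou}. Knot Floer homology categorifies the quantum $\mathfrak{gl}(1|1)$ invariant, the Alexander polynomial, but it is built from holomorphic curves. In this paper we show that the algebras and the crossing bimodules of its local theory also come from category $\cO$.

\subsection{Two categorifications of $V^{\otimes n}$}

Ozsv\'ath and Szab\'o \cite{OSz} attach dg algebras $\B(n,k,\cS)$ to $n$ oriented points, and bimodules to crossings, maxima and minima. The tensor product of these bimodules over a knot diagram computes knot Floer homology \cite{OSzHolo}. A truncation $\B_l(n,k)$ of $\B(n,k,\varnothing)$ categorifies a weight space of $V^{\otimes n}$, where $V$ is the vector representation of $U_q(\mathfrak{gl}(1|1))$ \cite{ManDecat,LM}.

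Sartori \cite{SarTensor} categorifies the same weight space by the regular block of a subquotient $\cO^{\fp,\fq\text{-pres}}$ of category $\cO$ for $\mathfrak{gl}_n$, and describes this block by an algebra $\A_{n,k}$ \cite{SarDiag}. The singular blocks, indexed by subsets $J\subset\{1,\dots,n-1\}$, categorify subrepresentations of $V^{\otimes n}$. We write $\A^J_{n,k}$ for their algebras. Translation functors between the blocks categorify the intertwining maps.

Let $S=\Z[\varepsilon_1,\dots,\varepsilon_k]$ act on $\B_l(n,k)$ through the elementary symmetric polynomials in the central elements $U_1,\dots,U_n$. Lauda and Manion \cite[Theorem 1.1]{LM} proved that $\B_l(n,k)$ is free over $S$ and that $\C\otimes_S\B_l(n,k)\cong\A_{n,k}$. Their theorem concerns one block, and it does not involve translation functors. They suggested that $\B_l(n,k)$ should describe a subquotient of deformed category $\cO$ \cite[Section 1.4.5]{LM}. They also asked how Sartori's Hecke action is related to bordered Floer bimodules \cite[Section 1.4.4]{LM}.

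\subsection{Earlier work}

Lauda, Licata and Manion \cite{LLM1} identified $\B_l(n,k)$ with the universal deformation of another finite-dimensional algebra, a Koszul algebra from hypertoric geometry. They deduced that it is affine quasi-hereditary \cite{LLM2}. Braden, Licata, Phan, Proudfoot and Webster \cite{BLPPW} had earlier identified the universal deformation of a block of parabolic category $\cO$ with deformed category $\cO$. This applies to Sartori's category when $k=1$, where there is no presentable quotient.

Two cases of the question about bimodules are due to Manion. For $k=1$ he compared Ozsv\'ath--Szab\'o's crossing bimodules with those of Khovanov--Seidel \cite{ManKS}. For $n=2$ he constructed an action of Soergel bimodules on a derived equivalent dg algebra, and matched its Rouquier complexes with Ozsv\'ath--Szab\'o's bimodules \cite{ManTri}. The extension to all $n$ is raised there as a problem.

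\subsection{Identifying the deformation}

In Section~\ref{sec:colored} we define explicit subalgebras $\B^J_l(n,k)$ of $\B_l(n,k)=\B^\varnothing_l(n,k)$. Each is a polynomial extension of an Ozsv\'ath--Szab\'o algebra on $n-|J|$ strands. Let $T=\C[[y_1,\dots,y_k]]$, an $S$-algebra via $\varepsilon_r\mapsto e_r(y_1,\dots,y_k)$. Let $\widehat\A^J_{n,k}$ be the analogue of $\A^J_{n,k}$ for deformed category $\cO$ over $T$.

\begin{theorem}[cf. Theorems~\ref{thm:action} and \ref{thm:O}]\label{thm:intro1}
Let $0\le k\le n$. For every $J$, the algebra $\B^J_l(n,k)$ is free over $S$, and
\[
\C\otimes_S\B^J_l(n,k)\cong\A^J_{n,k},\qquad T\otimes_S\B^J_l(n,k)\cong\widehat\A^J_{n,k}.
\]
Singular Soergel bimodules over $\Z$ act $S$-linearly on the categories $\B^J_l(n,k)\proj$, and both isomorphisms carry this action to the action of translation functors.
\end{theorem}

The first isomorphism for $J=\varnothing$ is the theorem of Lauda and Manion. It is natural to ask next whether their deformation is universal. The answer depends on whether the action is kept.

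\begin{theorem}[cf. Theorem~\ref{thm:univ} and Proposition~\ref{prop:sharp}]
Up to a twist of the action by a substitution $U_j\mapsto U_j+z$, every graded flat deformation of $\A_{n,k}$ together with its action of Soergel bimodules is obtained from $\B_l(n,k)$ by a unique base change. For $2\le k<n$, there are graded flat deformations of the algebra $\A_{n,k}$ alone that are not base changes of $\B_l(n,k)$.
\end{theorem}

Sartori builds $\A_{n,k}$ from maps between cyclic Soergel modules, modulo the ``illicit'' maps that factor through certain other Soergel modules. We deform his cyclic modules. After deformation, illicit maps can be detected at the generic points of the coordinate $k$-planes. This criterion makes sense over $\Z$, and it is preserved by Soergel bimodules. It is close in spirit to Libedinsky and Williamson's localization of the antispherical category \cite{LW}. The theorem of Lauda and Manion is an input to our proof of Theorem~\ref{thm:intro1}, where it supplies freeness and a rank count.

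\subsection{Applications}

\subsubsection{Bimodules for crossings}
Theorem~\ref{thm:intro1} provides bimodules for thick edges and trivalent vertices on any number of strands, and hence an action of Rouquier complexes. These complexes extend to the dg algebras $\B(n,k,\cS)$.

\begin{theorem}[cf. Theorem~\ref{thm:crossing}]
For all $n$, $k$ and $\cS$, Ozsv\'ath--Szab\'o's bimodules $\mathcal P^i$ and $\mathcal N^i$ over $\mathbb F_2$ are homotopy equivalent to the bimodules given by the Rouquier complexes $B_i\to R$ and $R\to B_i$.
\end{theorem}

Thus one complex over $\Z$ specializes both to a crossing bimodule of knot Floer homology and to a derived shuffling functor on Sartori's category. We do not treat the bimodules for maxima and minima, so we do not obtain a construction of knot Floer homology entirely within category $\cO$.

\subsubsection{The quantum group generator $F$}
Lauda and Manion categorify the action of $F\in U_q(\mathfrak{gl}(1|1))$ by a functor $\mathcal F$. Proposition~\ref{prop:F} shows that $\mathcal F$ commutes with our Hecke action. For the two-strand crossing bimodules, a compatibility of this kind is due to Chang and Manion \cite{CM}.

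\section{Ozsv\'ath--Szab\'o's algebras}

Fix $0\le k\le n$. Let $R=\Z[U_1,\dots,U_n]$ with $\deg U_j=2$. We make $R$ an $S$-algebra by $\varepsilon_r\mapsto e_r(U_1,\dots,U_n)$, and $\C$ an $S$-algebra by $\varepsilon_r\mapsto0$. For a graded algebra $A$, we write $A\proj$ for the category of finitely generated graded projective left modules. Hom spaces contain maps of all degrees, while isomorphisms and direct summands of graded modules are taken in degree zero.

\subsection{The algebra $\B_l(n,k)$}

A \emph{state} is a $k$-element subset $\x\subset\{0,\dots,n-1\}$. Put $v^\x_j=|\x\cap\{j,\dots,n\}|$ for $0\le j\le n$. Let $h^\x_1<\dots<h^\x_{n-k+1}=n$ be the \emph{holes} of $\x$, that is, the elements of $\{0,\dots,n\}\setminus\x$. For states $\x,\y$ and $1\le a\le n-k$, put
\[
G_a=\{j:\max(h^\x_a,h^\y_a)<j\le\min(h^\x_{a+1},h^\y_{a+1})\},\qquad
p_a=\prod_{j\in G_a}U_j,\qquad
m_{\x,\y}=\prod_{j=1}^nU_j^{\max(v^\y_j-v^\x_j,\,0)}.
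\]
The states are \emph{too far} if some $G_a$ is empty, in which case $p_a=1$. The following description may be taken as the definition of the algebra.

\begin{proposition}[{\cite[Proposition 3.7]{OSz}, \cite[Section 2]{LM}}]\label{prop:B}
We have $\B_l(n,k)=\bigoplus_{\x,\y}Rf_{\x,\y}$. The element $f_{\x,\y}$ has degree $\sum_j|v^\x_j-v^\y_j|$ and annihilator $(p_1,\dots,p_{n-k})$. The product is $R$-bilinear, with $f_{\x,\y}f_{\y',\z}=0$ for $\y\ne\y'$ and
\begin{equation}\label{eq:product}
f_{\x,\y}f_{\y,\z}=\frac{m_{\x,\y}\,m_{\y,\z}}{m_{\x,\z}}\,f_{\x,\z}.
\end{equation}
\end{proposition}

The element $R_j$ is the sum of the $f_{\x,\y}$ for which $\y$ arises from $\x$ by replacing $j-1$ with $j$. The element $L_j$ is the sum of the corresponding $f_{\y,\x}$.

\subsection{Colored algebras}\label{sec:colored}

For $J\subset\{1,\dots,n-1\}$, let $W_J\subset S_n$ be generated by the simple transpositions $s_j$ with $j\in J$. Let $R^J$ be its ring of invariants, and write $R^i=R^{\{i\}}$. For $J\subset K$, the ring $R^J$ is free over $R^K$ with a finite homogeneous basis containing $1$. In particular,
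\begin{equation}\label{eq:ff}
RI\cap R^J=I\qquad\text{for every ideal }I\subset R^J.
\end{equation}
Suppose that $J\subset\x\cap\y$. Then $v^\y_j-v^\x_j=v^\y_{j+1}-v^\x_{j+1}$ for $j\in J$, and each $G_a$ is a union of $W_J$-orbits. Hence $m_{\x,\y}$ and the $p_a$ lie in $R^J$.

\begin{definition}
Let $\B^J_l(n,k)=\bigoplus_{\x,\y\supset J}R^Jf_{\x,\y}$, with the product \eqref{eq:product}.
\end{definition}

By \eqref{eq:ff} we have $R^Jf_{\x,\y}\cong R^J/(p_1,\dots,p_{n-k})$. The projective modules $P(\x)=\B^J_l(n,k)f_{\x,\x}$ satisfy $\Hom(P(\x),P(\y))=R^Jf_{\x,\y}$. The algebra is nonnegatively graded with degree zero part $\bigoplus_\x\Z f_{\x,\x}$, so every object of $\B^J_l(n,k)\proj$ is a sum of shifts of the $P(\x)$.

\begin{remark}
The ring $R^J$ is freely generated by the elementary symmetric polynomials of the $W_J$-orbits. Only the top one of each orbit occurs in $m_{\x,\y}$ and $p_a$. Deleting $J$ from every state and renumbering therefore identifies $\B^J_l(n,k)$, apart from its grading, with a polynomial ring in $|J|$ central variables over $\B_l(n-|J|,k-|J|)$. The algebra is zero if $|J|>k$.
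\end{remark}

\section{Sartori's algebras}

\subsection{Singular Soergel bimodules}

Let $\SBim$ be the following 2-category \cite{Wil}. Its objects are the subsets $J$. Its 1-morphisms are generated, under tensor products, sums, summands and shifts, by the bimodules for induction and restriction along the inclusions $R^K\subset R^J$. Its 2-morphisms are bimodule maps. Write $\SBim_\C$ for the version over $\C$, and let $B_i=R\otimes_{R^i}R$, with $1\otimes1$ in degree $-1$. The endomorphism category of $\varnothing$ in $\SBim_\C$ is the usual category of Soergel bimodules. Induction and restriction are biadjoint up to shift, so every 1-morphism $X$ has a right adjoint $X^\vee$.

\subsection{Category $\cO$ and its deformation}

Let $\rho=(n-1,\dots,1,0)$. For a weakly decreasing $\lambda\in\Z^n$, put $J=\{j:\lambda_j=\lambda_{j+1}\}$. The simple modules in the block $\cO_\lambda$ of category $\cO$ for $\mathfrak{gl}_n$ have highest weights $\nu-\rho$ with $\nu\in S_n\lambda$. Let $P(\nu)$ denote their projective covers. Let $\widehat\cO_\lambda$ be the corresponding block of deformed category $\cO$ over $T$, in which all weights are shifted by $(y_1,\dots,y_k,0,\dots,0)$. We make $T$ an $R$-module by letting $U_j$ act as $y_j$ for $j\le k$ and as $0$ for $j>k$.

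\begin{proposition}[\cite{Soe1,Soe2,Fie}]\label{prop:Soergel}
The following standard facts hold.
\begin{enumerate}[(i)]
\item Each $P(\nu)$ lifts uniquely to a projective $\widehat P(\nu)$ in $\widehat\cO_\lambda$, and every projective is a sum of these. Hom spaces between projectives are finite free $T$-modules, and they reduce to the Hom spaces in $\cO_\lambda$.
\item There is a fully faithful $T$-linear functor $\V$ from the projectives of $\widehat\cO_\lambda$ to $(T\otimes_SR^J)$-modules. It reduces to Soergel's fully faithful functor $\V$ on the projectives of $\cO_\lambda$. It sends $\widehat P(\rho)$ to $T$, and it carries translation onto and out of walls to restriction and induction.
\item If $w$ is longest in $wW_J$, then translation to the regular block sends $\widehat P(w\lambda)$ to $\widehat P(w\rho)$.
\item For a subset $K$, the modules $\V\widehat P(\nu)$ with $\nu_j\le\nu_{j+1}$ for all $j\in K$ are exactly the indecomposable summands of the modules $X\otimes_{R^K}T$ with $X$ in $\SBim_\C$.
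\item For $(R,R^K)$-bimodules $X,Y$ in $\SBim_\C$, the natural map
\[
\Hom(X,Y)\otimes_{R^K}\Z\longrightarrow\Hom_{\C\otimes R}(X\otimes_{R^K}\Z,\,Y\otimes_{R^K}\Z)
\]
is an isomorphism. Here $\Z$ is the quotient of $R^K$ by its elements of positive degree.
\end{enumerate}
\end{proposition}

Part (ii) is usually stated over a deformation ring in $n$ variables. It passes to $T$ by base change. Full faithfulness persists because it holds over the residue field and all the modules involved are finite free. Part (v) is usually stated for $K=\varnothing$, and the general case follows by applying that case to $X\otimes_{R^K}R$ and $Y\otimes_{R^K}R$.

\subsection{Definition of the algebras}\label{sec:Sartori}

Call $\nu$ \emph{$\fq$-antidominant} if $\nu_1\le\dots\le\nu_k$, and \emph{$\fp$-dominant} if $\nu_{k+1}>\dots>\nu_n$. Call it \emph{admissible} if both hold. Let $\cI$ be the ideal of maps between projectives, deformed or not, that factor through sums of projectives whose labels are not $\fp$-dominant. By Proposition~\ref{prop:Soergel}(iv), $\cI$ is stable under translation functors.

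\begin{definition}
With sums over the admissible $\nu\in S_n\lambda$, put
\[
\A^J_{n,k}=\Bigl(\End\bigl(\textstyle\bigoplus_\nu P(\nu)\bigr)/\cI\Bigr)^{\rm op},\qquad
\widehat\A^J_{n,k}=\Bigl(\End\bigl(\textstyle\bigoplus_\nu\widehat P(\nu)\bigr)/\cI\Bigr)^{\rm op}.
\]
\end{definition}

Dividing by $\cI$ passes to the parabolic subcategory, and keeping only the $\fq$-antidominant labels passes to the presentable quotient. So $\A^J_{n,k}$ describes Sartori's block $\cO^{\fp,\fq\text{-pres}}_\lambda$, and $\widehat\A^J_{n,k}$ describes its deformed analogue. We write $\A_{n,k}=\A^\varnothing_{n,k}$. It is the algebra of \cite{SarDiag,LM}, which is isomorphic to its opposite.

The two steps above can be taken in either order \cite[Section 6]{SarTensor}, \cite[Theorem 6.7]{SarDiag}. Thus $\A_{n,k}\proj$ is the additive category of graded Soergel modules $\V P(\nu)$ with $\nu\in S_n\rho$ $\fq$-antidominant, modulo the maps that factor through those of them that are not $\fp$-dominant. Soergel bimodules act on this category by tensor product. We call this \emph{Sartori's action}.

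\begin{proposition}\label{prop:known}
We use the following two results.
\begin{enumerate}[(i)]
\item \cite[Lemma 2.7, Theorem 4.10]{SarDiag} The admissible $\nu\in S_n\rho$ are in bijection with the states $\x$, in such a way that $\V P(\nu)$ is the quotient of $\C\otimes R$ by the complete symmetric polynomials $h_r(U_1,\dots,U_j)$ with $1\le j\le n$ and $r>v^\x_j$.
\item \cite[Theorem 1.1]{LM} The algebra $\B_l(n,k)$ is free over $S$, of rank $\dim\A_{n,k}$.
\end{enumerate}
\end{proposition}

\section{Deformed Soergel modules and illicit morphisms}

\subsection{Illicit morphisms}

The letter $\eta$ always denotes a $k$-element subset of $\{1,\dots,n\}$. Let $\fa_\eta\subset R$ be the prime ideal $(U_l:l\notin\eta)$, and let $\kappa_\eta$ be the fraction field of $R/\fa_\eta$. Write $M[\fa_\eta]$ for the submodule of $M$ killed by $\fa_\eta$.

\begin{definition}
A map $f\colon M\to N$ of $R$-modules is \emph{illicit} if, for every $\eta$, the composite
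\begin{equation}\label{eq:illicit}
M[\fa_\eta]\xrightarrow{\ f\ }N\longrightarrow\kappa_\eta\otimes_RN
\end{equation}
is zero. A map $f$ of $R^J$-modules is illicit if $R\otimes_{R^J}f$ is illicit. A module is illicit if its identity map is.
\end{definition}

Illicit maps form a two-sided ideal, and this ideal is homogeneous on graded modules. The vanishing of \eqref{eq:illicit} depends only on the localization of $f$ at $\fa_\eta$.

\begin{lemma}\label{lem:stable}
For $J\subset K$, induction and restriction along $R^K\subset R^J$ preserve illicit maps.
\end{lemma}

\begin{proof}
For induction this holds by definition. An $R^J$-linear map $f$ is a direct summand of $R\otimes_{R^J}f$. So it suffices to show that $R\otimes_{R^K}f$ is illicit when $f\colon M\to N$ is an illicit map of $R$-modules. Fix $\eta$.

Suppose first that two elements $l\ne l'$ outside $\eta$ lie in one $W_K$-orbit. Let $R'$ be the invariant ring of the transposition $(l\ l')$. Then $R\otimes_{R^K}M=R\otimes_{R'}M'$ for an $R'$-module $M'$. Both $\{1,U_l\}$ and $\{1,U_{l'}\}$ are bases of $R$ over $R'$. If $\xi=1\otimes m+U_{l'}\otimes m'$ is killed by $U_l$, then
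\[
U_l\otimes m+1\otimes U_lU_{l'}m'=0,
\]
so $m=0$. Hence $\xi$ is a multiple of $U_{l'}\in\fa_\eta$, and it vanishes after tensoring with $\kappa_\eta$.

Otherwise the discriminant of $R$ over $R^K$ does not lie in $\fa_\eta$. After inverting the discriminant the extension is Galois, so $R\otimes_{R^K}f$ becomes the direct sum of the twists of $f$ by the elements of $W_K$. These twists are illicit because $S_n$ permutes the ideals $\fa_\eta$.
\end{proof}

\subsection{Cyclic modules}

For $0\le j\le n$, put $e_{r,j}=e_r(U_{j+1},\dots,U_n)$. Then
\begin{equation}\label{eq:rec}
e_{r,j-1}=e_{r,j}+U_je_{r-1,j}.
\end{equation}

\begin{definition}
A \emph{weight} is a sequence of integers $v=(v_0,\dots,v_n)$ with $v_0=k$, $v_n\le0$, and $v_j\ge v_{j-1}-1$ for all $j$. Put
\[
I_v=(e_{r,j}:0\le j\le n,\ r>v_j),\qquad\sC_v=R/I_v,
\]
with the generator of $\sC_v$ in degree $-\sum_{j\ge1}v_j$.
\end{definition}

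The weights $v^\x$ of states are the nonincreasing weights with $v_n=0$. For them we write $I_\x$ and $\sC_\x$. By \eqref{eq:rec}, if $v_j=v_{j+1}+1$, then the generators $e_{r,j}$ of $I_v$ lie in the ideal of the generators $e_{r,j+1}$. So for $J\subset\x$, the ideal $I_\x$ is generated by those of its generators that have $j\notin J$. They lie in $R^J$. Let $\sC^J_\x$ be the quotient of $R^J$ by them, so that $R\otimes_{R^J}\sC^J_\x=\sC_\x$.

Say that $\eta$ is \emph{visible} in $v$ if $I_v$ and $\fa_\eta$ have the same localization at $\fa_\eta$.

\begin{lemma}\label{lem:cyclic}
A map $\sC_v\to\sC_{v'}$, $1\mapsto g$, is illicit if and only if $g\in\fa_\eta$ for every $\eta$ that is visible in both $v$ and $v'$.
\end{lemma}

\begin{proof}
The map $\sC_v[\fa_\eta]\to\kappa_\eta\otimes_R\sC_v$ is nonzero exactly when $I_v\subset\fa_\eta$ and some element outside $\fa_\eta$ multiplies $\fa_\eta$ into $I_v$. This says that $\eta$ is visible in $v$. The composite \eqref{eq:illicit} factors through this map, and also through the corresponding map for $v'$. If $\eta$ is visible in both weights, then both modules localize to $\kappa_\eta$, and \eqref{eq:illicit} localizes to multiplication by $g$.
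\end{proof}

\begin{lemma}\label{lem:visible}
Let $v$ be a weight. Let $l_1<\dots<l_{n-k}$ be the elements of $\{1,\dots,n\}\setminus\eta$, and put $d_j=v_j-|\eta\cap\{j+1,\dots,n\}|$.
\begin{enumerate}[(i)]
\item We have $I_v\subset\fa_\eta$ if and only if $d_j\ge0$ for all $j$.
\item The set $\eta$ is visible in $v$ if and only if $d_j\ge0$ for all $j$ and $d_{l_a}=0$ for all $a$.
\item If $\eta$ is visible in $v$, then every $d_j$ is $0$ or $1$, and $v$ is the weight of a state. Hence $\sC_v$ is illicit if $v$ is not the weight of a state.
\item The set $\eta$ is visible in $v^\x$ if and only if $h^\x_a<l_a\le h^\x_{a+1}$ for all $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_j=|\eta\cap\{j+1,\dots,n\}|$. Modulo $\fa_\eta$, the element $e_{r,j}$ is an elementary symmetric polynomial in $u_j$ variables. It is nonzero exactly for $0\le r\le u_j$. This proves (i).

Now assume that all $d_j\ge0$. We have $e_{r,j}\in\fa_\eta^2$ for $r\ge u_j+2$, and
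\[
e_{u_j+1,j}\equiv\Bigl(\prod_{l\in\eta,\ l>j}U_l\Bigr)\sum_{l_a>j}U_{l_a}\pmod{\fa_\eta^2}.
\]
Put $l_0=0$. By Nakayama's lemma, $\eta$ is visible if and only if each of the $n-k$ sums $U_{l_a}+\dots+U_{l_{n-k}}$ arises from a generator of $I_v$. This happens if and only if $d$ has a zero in each interval $[l_{a-1},l_a)$. Observe that
\begin{equation}\label{eq:d}
d_j-d_{j-1}=v_j-v_{j-1}+\begin{cases}1,&j\in\eta,\\0,&j\notin\eta.\end{cases}
\end{equation}
So $d$ is nondecreasing on each $[l_{a-1},l_a)$ and on $[l_{n-k},n]$. The condition is therefore that $d_{l_{a-1}}=0$ for $1\le a\le n-k$. Since $d_0=0$ and $0\le d_{l_{n-k}}\le d_n=v_n\le0$, this proves (ii).

Suppose that $\eta$ is visible. Then $v_n=0$. By \eqref{eq:d}, $d$ drops by at most one at each $l_a$, so $d_j\le1$ for all $j$. If $v_j>v_{j-1}$, then \eqref{eq:d} gives $d_j\ge2$ when $j\in\eta$, and $d_j\ge1$ when $j\notin\eta$. Both are impossible. With Lemma~\ref{lem:cyclic}, this proves (iii).

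For $v=v^\x$ we have $d_j=|\{a:h^\x_a<j\}|-|\{a:l_a\le j\}|$. So $d_{l_a}=0$ if and only if $h^\x_a<l_a\le h^\x_{a+1}$. These inequalities for all $a$ imply that every $d_j\ge0$. This proves (iv).
\end{proof}

\subsection{Morphisms modulo illicit morphisms}

Consider the category of finitely generated graded $R^J$-modules modulo illicit maps. Let $\mathcal C^J$ be its full subcategory of objects isomorphic to finite sums of shifts of the modules $\sC^J_\x$ with $\x\supset J$.

\begin{theorem}\label{thm:model}
There is an $R^J$-linear graded equivalence $\B^J_l(n,k)\proj\to\mathcal C^J$ sending $P(\x)$ to $\sC^J_\x$. If $\x$ and $\y$ are not too far, it sends $f_{\x,\y}$ to the map $1\mapsto m_{\x,\y}$.
\end{theorem}

\begin{proof}
First let $J=\varnothing$. By Lemma~\ref{lem:visible}(iv), $\eta$ is visible in both $v^\x$ and $v^\y$ if and only if $l_a\in G_a$ for all $a$. Call such an $\eta$ \emph{common}. The sets $G_a$ are disjoint, so the ideals $\fa_\eta$ for common $\eta$ intersect in $(p_1,\dots,p_{n-k})$. By Lemma~\ref{lem:cyclic},
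\begin{equation}\label{eq:kernel}
\text{a map $\sC_\x\to\sC_\y$, $1\mapsto g$, is illicit}\iff g\in(p_1,\dots,p_{n-k}).
\end{equation}
This settles the case where $\x$ and $\y$ are too far, so assume they are not.

For a common $\eta$, write $d^\x,d^\y$ for the sequences of Lemma~\ref{lem:visible}. The difference $v^\y-v^\x=d^\y-d^\x$ takes values in $\{0,\pm1\}$ and vanishes outside $\eta$. So $m=m_{\x,\y}$ is squarefree. Letting $\eta$ vary shows that $m$ has no variable in common with any $p_a$.

\emph{The map $1\mapsto m$ is well defined.} Put $t_j=e_{v^\y_j,j}$. Each generator of $I_\x$ is a generator of $I_\y$, or is $t_j$ for some $j$ with $v^\y_j>v^\x_j$. Take such a $j$, so that $U_j$ divides $m$. By \eqref{eq:rec}, $U_jt_j\in I_\y$ if $j-1\notin\y$. If $j-1\in\y$, then $U_jt_j\equiv t_{j-1}$ modulo $I_\y$, and $v^\y_{j-1}>v^\x_{j-1}$. In that case we repeat the argument with $j-1$. The process stops because $v^\y_0=v^\x_0$. Hence $mt_j\in I_\y$.

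\emph{It generates all maps modulo illicit ones.} Suppose that $gI_\x\subset I_\y$. Let $U_j$ divide $m$, and let $\eta$ be common. Then $d^\y_j=1$, $d^\x_j=0$ and $j\in\eta$. By \eqref{eq:d} and $d^\y_n=0$, there is a least $l>j$ outside $\eta$, and $d^\y=1$ on $[j,l)$. Replacing $\eta$ by $\eta'=(\eta\setminus\{j\})\cup\{l\}$ lowers $d^\x$ and $d^\y$ by one on $[j,l)$ and leaves them unchanged elsewhere. By Lemma~\ref{lem:visible}(i), $\fa_{\eta'}$ contains $I_\y$ but not $I_\x$. Since $\fa_{\eta'}$ is prime, we get
\[
g\in\fa_{\eta'}\subset\fa_\eta+(U_j).
\]
Intersecting over all $\eta$ and $j$ gives $g\in(p_1,\dots,p_{n-k},m)$.

Since $m$ is not a zero divisor modulo the $p_a$, it follows from \eqref{eq:kernel} that $\Hom_{\mathcal C^\varnothing}(\sC_\x,\sC_\y)$ is free over $R/(p_1,\dots,p_{n-k})$ on the map $1\mapsto m$. This map has degree $\sum_j|v^\x_j-v^\y_j|$, and these maps compose according to \eqref{eq:product}. Now apply Proposition~\ref{prop:B}.

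For general $J$, by \eqref{eq:ff} an element $g\in R^J$ defines a map $\sC^J_\x\to\sC^J_\y$ if and only if it defines a map $\sC_\x\to\sC_\y$. The elements $m$ and $p_a$ lie in $R^J$, so \eqref{eq:ff} transfers the ideal memberships above from $R$ to $R^J$.
\end{proof}

In particular, $\mathcal C^J$ is idempotent complete. It is therefore closed under direct summands in the ambient quotient category.

\section{The action of singular Soergel bimodules}

\subsection{Thick edges}

Let $1\le i\le n-1$, and let $\y$ be a state with $i\notin\y$. If $i-1\in\y$, let $\y^W$ be the state obtained by replacing $i-1$ with $i$. If $i+1\in\y$, let $\y^E$ be the state obtained by replacing $i+1$ with $i$. Write $\one_j$ for the $j$-th coordinate vector.

\begin{lemma}\label{lem:Bi}
Let $\y$ be a state and put $v=v^\y$.
\begin{enumerate}[(i)]
\item If $i\in\y$, then $B_i\otimes_R\sC_\y$ is a direct sum of two shifted copies of $\sC_\y$, generated by $1\otimes1$ and $1\otimes U_{i+1}$.
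\item If $i\notin\y$, then $B_i\otimes_R\sC_\y\cong\sC_{v+\one_i}\oplus\sC_{v-\one_{i+1}}$, with the summands generated by $1\otimes1$ and $1\otimes U_{i+1}$. The first summand is $\sC_{\y^W}$ if $i-1\in\y$ and is illicit otherwise. The second is $\sC_{\y^E}$ if $i+1\in\y$ and is illicit otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), $\sC_\y$ is induced from $R^i$, and $R=R^i\oplus R^iU_{i+1}$.

In case (ii), we have $v_i=v_{i+1}$, so $v+\one_i$ and $v-\one_{i+1}$ are weights. Let $I'\subset R^i$ be generated by the $e_{r,j}$ with $j\ne i$ and $r>v_j$. Put $c=e_{v_i,i+1}\in R^i$. By \eqref{eq:rec},
\[
I_{v+\one_i}=RI',\qquad I_{v-\one_{i+1}}=RI'+Rc,\qquad I_v=RI'+RU_{i+1}c.
\]
Since $v_{i-1}\le v_i+1$, the ideal $I'$ contains
\[
e_{v_i+2,i-1}-e_{v_i+2,i+1}-(U_i+U_{i+1})e_{v_i+1,i+1}=U_iU_{i+1}c.
\]
Also $RU_{i+1}c=R^iU_{i+1}c+R^iU_iU_{i+1}c$. Therefore $I_v=I'\oplus(I'+R^ic)U_{i+1}$, and as an $R^i$-module
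\[
\sC_\y=(R^i/I')\cdot1\ \oplus\ \bigl(R^i/(I'+R^ic)\bigr)\cdot U_{i+1}.
\]
Inducing to $R$ gives the decomposition. The weight $v+\one_i$ is that of a state exactly when $i-1\in\y$, and $v-\one_{i+1}$ is that of a state exactly when $i+1\in\y$. Lemma~\ref{lem:visible}(iii) finishes the proof.
\end{proof}

\subsection{The action}

\begin{theorem}\label{thm:action}
Tensor product defines an $S$-linear action of $\SBim$ on the categories $\mathcal C^J\simeq\B^J_l(n,k)\proj$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:stable}, $\SBim$ acts on modules modulo illicit maps. The action is $S$-linear because $S$ acts through symmetric polynomials. We must show that the subcategories $\mathcal C^J$ are preserved. For induction this is clear. As $\sC^J_\y$ is a summand of the restriction of $\sC_\y$, it remains to show that the restriction of $\sC_\y$ to $R^K$ lies in $\mathcal C^K$, for every $K$.

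Let $\mathcal Q$ be the category of finitely generated ungraded $R^K$-modules, modulo the ideal generated by illicit maps and the identity maps of the $\sC^K_\x$. Its Hom spaces are finitely generated $R^K$-modules. Let $M=\bigoplus_\y\sC_\y$, summed over all states. Fix a maximal ideal $\mathfrak m\subset R^K$, and put
\[
\varphi(\y)=\dim_{R^K/\mathfrak m}\bigl(\Hom_{\mathcal Q}(M,\sC_\y)\otimes_{R^K}R^K/\mathfrak m\bigr).
\]
If $K\subset\y$, then $\sC_\y$ is a sum of copies of $\sC^K_\y$, so $\varphi(\y)=0$. If $i\in K\setminus\y$, then $B_i\otimes_R\sC_\y\cong\sC_\y^{\oplus2}$ as ungraded $R^K$-modules. Lemmas~\ref{lem:Bi} and \ref{lem:stable} then give
\[
2\varphi(\y)=\varphi(\y^W)+\varphi(\y^E),
\]
where a term is $0$ if its state does not exist.

Among the states at which $\varphi$ is maximal, choose $\y$ with the largest sum of elements. If $\varphi(\y)>0$, then there is some $i\in K\setminus\y$. The equation shows that $\y^W$ exists and that $\varphi(\y^W)=\varphi(\y)$, contrary to the choice of $\y$. So $\varphi=0$ for every $\mathfrak m$, and hence $\End_{\mathcal Q}(M)=0$.

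Thus, modulo illicit maps, the identity of $\sC_\y$ factors through a finite sum of modules $\sC^K_\x$. Taking homogeneous components shows that $\sC_\y$ is a summand of an object of $\mathcal C^K$, so it lies in $\mathcal C^K$.
\end{proof}

We denote this action, and its base changes along homomorphisms out of $S$, by $X*P$.

\subsection{Compatibility with the functor $\mathcal F$}

Let $k\ge1$. The $R$-linear functor $\mathcal F\colon\B_l(n,k)\proj\to\B_l(n,k-1)\proj$ of \cite[Section 9.2]{LM} kills $P(\x)$ if $0\notin\x$. On the other objects $P(\x)$, and on the morphisms $f_{\x,\y}$ between them, it deletes $0$ from the states.

\begin{proposition}\label{prop:F}
For tensor products $X$ of the bimodules $B_i$, there are isomorphisms $\mathcal F(X*P)\cong X*\mathcal F(P)$. They are natural in $X$ and $P$ and compatible with tensor products.
\end{proposition}

\begin{proof}
The functor $F(M)=M/\varepsilon_kM$ commutes with every $X\otimes_R-$ in this sense. It sends $\sC_v$ to the module $\sC_{v-\one_0}$ for $k-1$. The weight $v-\one_0$ is that of a state exactly when $v=v^\x$ with $0\in\x$.

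By Lemma~\ref{lem:Bi} and induction, $X\otimes_R\sC_\x$ is a direct sum of shifts of modules $\sC_\y$ and of modules $X'\otimes_R\sC_v$ with $v$ not the weight of a state. The functor $F$ sends the latter to illicit modules. If $0\in\x\cap\y$, then every $p_a$ for $\x,\y$ is also one for $\x\setminus\{0\},\y\setminus\{0\}$. By \eqref{eq:kernel}, $F$ therefore preserves illicit maps between the modules $X\otimes_R\sC_\x$. By Theorem~\ref{thm:model}, the functor it induces is $\mathcal F$.
\end{proof}

\section{Deformations}

In this section, $\x_0=\{0,\dots,k-1\}$ and $K_0=\{1,\dots,k-1\}$. We have $I_{\x_0}=(U_{k+1},\dots,U_n)$, so up to a shift
\begin{equation}\label{eq:base}
\sC^{K_0}_{\x_0}=\Z[U_1,\dots,U_k]^{S_k}\cong S.
\end{equation}

\subsection{Deformed category $\cO$}

\begin{theorem}\label{thm:O}
The algebra $\B^J_l(n,k)$ is free over $S$. There are isomorphisms $T\otimes_S\B^J_l(n,k)\cong\widehat\A^J_{n,k}$ and $\C\otimes_S\B^J_l(n,k)\cong\A^J_{n,k}$, the second of which is graded. They carry the action of Theorem~\ref{thm:action} to the action of translation functors, that is, to tensor product on the images of $\V$.
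\end{theorem}

\begin{proof}
Since $R^J$ is a summand of the $R^J$-module $R$, the algebra $\B^J_l(n,k)$ is a graded $S$-module summand of $\B_l(n,k)$. By Proposition~\ref{prop:known}(ii) it is graded projective, and hence free. Write $\widehat M=T\otimes_SM$.

\emph{Step 1: the modules $\widehat\sC^J_\x$ are the modules $\V\widehat P(\nu)$ with $\nu$ admissible.} By \eqref{eq:base}, $\widehat\sC^{K_0}_{\x_0}$ is the restriction of $T=\V\widehat P(\rho)$. Every state arises from $\x_0$ by moves $\y\mapsto\y^W$, and $\sC^J_\x$ is a summand of the restriction of $\sC_\x$. By Lemma~\ref{lem:Bi} and Proposition~\ref{prop:Soergel}(ii), every $\widehat\sC^J_\x$ is therefore the image of a projective.

Both $I_\x+(\varepsilon_1,\dots,\varepsilon_k)$ and the ideal of Proposition~\ref{prop:known}(i) contain all symmetric polynomials of positive degree. Modulo these polynomials, $e_{r,j}=(-1)^rh_r(U_1,\dots,U_j)$. So $\C\otimes_S\sC_\x$ is the module of Proposition~\ref{prop:known}(i). This proves the claim for $J=\varnothing$.

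In general, $\widehat\sC^J_\x$ induces to the indecomposable module $\widehat\sC_\x$. By Proposition~\ref{prop:Soergel}(iii), it equals $\V\widehat P(w\lambda)$ with $w$ longest in $wW_J$ and $w\rho$ admissible. For such a longest $w$, we have $(w\lambda)_j\le(w\lambda)_{j+1}$ if and only if $(w\rho)_j<(w\rho)_{j+1}$, so $w\lambda$ is admissible. Distinct states give distinct labels. There are $\binom{n-|J|}{n-k}$ states containing $J$, and the same number of admissible labels. This proves the claim.

\emph{Step 2: $\V$ sends $\cI$ to illicit maps.} Here we regard $(T\otimes_SR^J)$-modules as $R^J$-modules. By Proposition~\ref{prop:Soergel}(iv) and Lemma~\ref{lem:stable}, it suffices to show that $N=B_j\otimes_RT$ is illicit for $k<j<n$. Each $U_l$ with $l>k$ acts nilpotently on $N$, so $\kappa_\eta\otimes_RN=0$ unless $\eta=\{1,\dots,k\}$. For this $\eta$, the first case in the proof of Lemma~\ref{lem:stable} applies with $\{l,l'\}=\{j,j+1\}$. It shows that $N[\fa_\eta]$ vanishes in $\kappa_\eta\otimes_RN$.

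\emph{Step 3: the isomorphisms.} For finitely generated $R^J$-modules $M$ and $N$, the illicit maps form the kernel of
\[
\Hom_{R^J}(M,N)\longrightarrow\bigoplus_\eta\Hom_R\bigl((R\otimes_{R^J}M)[\fa_\eta],\ \kappa_\eta\otimes_{R^J}N\bigr).
\]
The formation of this kernel commutes with the flat base change $S\to T$. So Steps 1 and 2 and Theorem~\ref{thm:model} give a surjection
\[
\pi^J\colon\widehat\A^J_{n,k}\longrightarrow T\otimes_S\B^J_l(n,k),
\]
whose kernel consists of the classes of illicit maps.

Let $J=\varnothing$. By Proposition~\ref{prop:Soergel}(i) and Nakayama's lemma, the source is generated over $T$ by $\dim\A_{n,k}$ elements. The target is free of this rank by Proposition~\ref{prop:known}(ii). So $\pi^\varnothing$ is an isomorphism.

For general $J$, let $f$ be a map between admissible projectives with $\V f$ illicit. Its translate to the regular block has the same properties, so that translate lies in $\cI$. Translating back gives a direct sum of copies of $f$, which again lies in $\cI$. Hence $f\in\cI$, and $\pi^J$ is an isomorphism. Reducing modulo the maximal ideal of $T$ gives the second isomorphism.

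\emph{Step 4: the actions.} Consider the modules $X\otimes_{R^J}\sC^J_\x$ with $X$ in $\SBim$. By Proposition~\ref{prop:Soergel}(iv), $T\otimes_S-$ sends them to images of sums of $\fq$-antidominant projectives. On such sums, Steps 2 and 3 show that $\cI$ is exactly the ideal of illicit maps. So the two isomorphisms are induced on these modules by the functors $T\otimes_S-$ and $\C\otimes_S-$. Both functors commute with tensoring by bimodules, and the second preserves gradings.
\end{proof}

\subsection{Universality}

Let $D$ be a finitely generated commutative nonnegatively graded $\C$-algebra with $D_0=\C$. \emph{Reduction} means applying $\C\otimes_D-$ to an algebra, or to the Hom spaces of a category.

\begin{definition}
An \emph{equivariant deformation} of $\A_{n,k}$ over $D$ consists of a graded $D$-algebra $A$ that is finite free over $D$, a graded $D$-linear action of complex Soergel bimodules on $A\proj$, and an identification of the reduced algebra and action with $\A_{n,k}$ and Sartori's action. Two equivariant deformations are \emph{equivalent} if there is a graded $D$-linear equivalence of module categories between them whose reduction is isomorphic to the identity.
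\end{definition}

By Theorem~\ref{thm:O}, each graded homomorphism $\chi\colon S\to D$ gives an equivariant deformation $D\otimes_S\B_l(n,k)$. For $z\in D_2$, the substitution $U_j\mapsto U_j+z$ for all $j$ commutes with $S_n$. It induces an autoequivalence of $D\otimes_\C\SBim_\C$ that fixes the generating bimodules and reduces to the identity. Let $\B_{\chi,z}$ be $D\otimes_S\B_l(n,k)$ with its action twisted by this autoequivalence. The twist does not change the algebra. If $k=n$ we allow only $z=0$.

\begin{theorem}\label{thm:univ}
Every equivariant deformation of $\A_{n,k}$ over $D$ is equivalent to $\B_{\chi,z}$ for a unique pair $(\chi,z)$.
\end{theorem}

The proof evaluates the action on a generating object with scalar endomorphisms, as in Chuang and Rouquier's treatment of minimal categorifications \cite{CR}. We use two consequences of the graded Nakayama lemma for an idempotent complete category with finite free Hom spaces over $D$. Idempotents and isomorphisms lift from the reduction. An object whose reduction is zero is itself zero.

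\begin{proof}
Let $\cM=A\proj$ be an equivariant deformation. In this proof, all polynomial rings and bimodules are over $\C$.

\emph{Step 1: extension to singular blocks.} Form a category whose objects are symbols $XM$, with $M\in\cM$ and $X\colon\varnothing\to J$ in $\SBim_\C$, and with
\[
\Hom(XM,YN)=\Hom_\cM(M,(X^\vee Y)*N).
\]
Composition uses the counit $YY^\vee\to\mathrm{id}$. Let $\cM^J$ be the additive and idempotent completion of this category. A 1-morphism $Z$ sends $XM$ to $(ZX)M$, and acts on morphisms through the unit $\mathrm{id}\to Z^\vee Z$. This defines an action of $\SBim_\C$ on the categories $\cM^J$, with $\cM^\varnothing\simeq\cM$. The Hom spaces are finite free over $D$, and the construction commutes with reduction and with equivalences.

Suppose that $\cM$ is already the part $J=\varnothing$ of an action of $\SBim_\C$ on idempotent complete categories. Then $XM\mapsto X*M$ identifies the $\cM^J$ with those categories. Indeed, this functor is fully faithful by adjunction, and every object is a summand of the restriction of its induction. In particular, for every deformation the reduction of $\cM^J$ is $(\C\otimes_S\B^J_l(n,k))\proj$.

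\emph{Step 2: the invariant.} Let $Q=\C\otimes_S\sC^{K_0}_{\x_0}$. By \eqref{eq:base}, $\End(Q)=\C$. So $Q$ has a lift $\widetilde Q\in\cM^{K_0}$, unique up to isomorphism, and $\End(\widetilde Q)=D$. The ring $R^{K_0}$ of endomorphisms of the identity 1-morphism therefore acts on $\widetilde Q$ through a graded homomorphism
\[
\omega\colon R^{K_0}\to D.
\]
Equivalent deformations have the same $\omega$.

Let $\widetilde P\in\cM$ be induced from $\widetilde Q$. It lifts $P(\x_0)$. For $k<j<n$, Lemma~\ref{lem:Bi} gives $B_j*P(\x_0)=0$, so $B_j*\widetilde P=0$. Multiplication by $U_j-U_{j+1}$ on the bimodule $R$ factors through $B_j$, so it acts as zero on $\widetilde P$. It also acts as the scalar $\omega(U_j-U_{j+1})$, and $\End(\widetilde P)$ is a nonzero free $D$-module. Hence $\omega(U_{k+1})=\dots=\omega(U_n)$.

Call this common value $z$, with $z=0$ if $k=n$. Extend $\omega$ $D$-linearly, and put
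\[
\chi(\varepsilon_r)=\omega\bigl(e_r(U_1-z,\dots,U_k-z)\bigr).
\]
The pair $(\chi,z)$ determines $\omega$. By \eqref{eq:base}, the pair attached to $\B_{\chi',z'}$ is $(\chi',z')$. It remains to show that $\omega$ determines the deformation.

\emph{Step 3: reconstruction.} Let $\mathcal U_\omega$ be the following category. Its objects are the 1-morphisms $X\colon K_0\to\varnothing$. Its morphisms are the elements of $\Hom(X,Y)\otimes_{R^{K_0}}D$, modulo those that factor through an object $Z$ with $Z*Q=0$. This is a module category over Soergel bimodules, and it depends only on $\omega$. Since $Z*Q=0$ implies $Z*\widetilde Q=0$, there is a $D$-linear module functor
\[
\Phi\colon\mathcal U_\omega\to\cM,\qquad X\mapsto X*\widetilde Q.
\]

By Proposition~\ref{prop:Soergel}(iv) and (v), the functor $X\mapsto X\otimes_{R^{K_0}}\C$ identifies the reduction of $\mathcal U_\omega$ with the category of $\fq$-antidominant Soergel modules, modulo those that are not $\fp$-dominant. By Section~\ref{sec:Sartori}, the reduction of $\Phi$ is thus an equivalence. It does not depend on $\cM$.

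By Nakayama's lemma, $\Phi$ is surjective on Hom spaces. These surjections split over $D$ because their targets are free. Their kernels therefore reduce to zero, so they vanish. Every object of $\cM$ has the same reduction as some $\Phi(X)$, and so is isomorphic to it. Hence $\Phi$ is an equivalence. Applying this to both $\cM$ and $\B_{\chi,z}$ gives the required equivalence between them.
\end{proof}

\subsection{The action is needed}

\begin{proposition}\label{prop:sharp}
Let $2\le k<n$ and $D=\C[t]$ with $\deg t=2$. The algebra
\[
A=\bigl(D\otimes_\Z\B_l(n,k)\bigr)/(\varepsilon_1,\dots,\varepsilon_{k-1},\ \varepsilon_k-t^{k-1}U_n)
\]
is a graded flat deformation of $\A_{n,k}$. As a deformation, it is not isomorphic to $D\otimes_S\B_l(n,k)$ for any graded homomorphism $S\to D$.
\end{proposition}

\begin{proof}
The homogeneous sequence $t,\varepsilon_1,\dots,\varepsilon_{k-1},\varepsilon_k-t^{k-1}U_n$ is regular on $D\otimes_\Z\B_l(n,k)$, so every permutation of it is regular. Thus $t$ is not a zero divisor on $A$, and $A$ is free over $D$.

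Suppose that there is an isomorphism as in the statement. It fixes the idempotents $f_{\x,\x}$, since they have degree zero. Setting $t=1$ gives an isomorphism
\[
A/(t-1)\cong A':=\bigl(\C\otimes\B_l(n,k)\bigr)/\bigl(\varepsilon_r-e_r(\zeta_1,\dots,\zeta_k):1\le r\le k\bigr)
\]
for some $\zeta_j\in\C$. We compare corner algebras at two idempotents.

At $\x_0$ we have $U_n=0$. So the corner algebra of $A/(t-1)$ is the coinvariant algebra of $S_k$, which is local. The corner algebra of $A'$ is local only if $\zeta_1=\dots=\zeta_k$, so these numbers are equal.

At $\{n-k,\dots,n-1\}$, the corner algebra of $\C\otimes\B_l(n,k)$ is $\C[U_{n-k},\dots,U_n]/(U_{n-k}\cdots U_n)$. Every point of the corner algebra of $A'$ lies on one of the coordinate hyperplanes. Restricting to that hyperplane maps its local ring onto a copy of the coinvariant algebra of $S_k$. So no local factor is $\C$.

For $A/(t-1)$, consider the open set where $U_{n-k+1},\dots,U_n$ are invertible. There the relations say that $U_{n-k}=0$ and
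\[
\prod_{j>n-k}(X-U_j)=X^k+(-1)^kU_n.
\]
So $U_n^{k-1}=(-1)^{k-1}$, and the other $U_j$ are the remaining roots of a separable polynomial. These equations define a nonempty reduced finite scheme. Hence this corner algebra has a local factor $\C$, a contradiction.
\end{proof}

\section{Bimodules for crossings}

In this section we work over $\mathbb F_2$, as in \cite{OSz}, and we allow $0\le k\le n+1$. We use the type $DA$ and $DD$ bimodules and the box tensor product of \cite{LOT}. Gradings are ignored until Remark~\ref{rem:grading}.

\subsection{Ozsv\'ath--Szab\'o's bimodules}

The algebra $\B(n,k)$ has idempotents indexed by all $k$-element subsets of $\{0,\dots,n\}$. We have
\[
\B(n,k)=\B_l(n+1,k)/(U_{n+1}).
\]
Indeed, the descriptions of the two sides given by \cite[Proposition 3.7]{OSz} differ at most in the last monomial $p_a$, which is divisible by $U_{n+1}$. Soergel bimodules on the first $n$ strands act $U_{n+1}$-linearly on $\B_l(n+1,k)\proj$, so they act on $\B(n,k)\proj$. If $n\notin\x$, then $U_{n+1}$ kills $\sC_\x$, so this action extends the one on $\B_l(n,k)\proj$.

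An orientation is a subset $\cS\subset\{1,\dots,n\}$. The dg algebra $\B(n,k,\cS)$ is obtained from $\B(n,k)$ by adjoining central elements $C_j$ for $j\in\cS$, with $C_j^2=0$ and $dC_j=U_j$. For $1\le i<n$, the crossing bimodules $\mathcal P^i$ and $\mathcal N^i$ are $DA$ bimodules with input algebra $\B(n,k,\cS)$ and output algebra $\B(n,k,s_i\cS)$. They have finitely many nonzero operations $\delta^1_j$.

Let $\B'=\B(n,n+1-k,\{1,\dots,n\}\setminus\cS)$. The \emph{canonical $DD$ bimodule} $\mathcal K$ over $\B(n,k,\cS)$ and $\B'$ has one generator for each state $\y$, with idempotents $\y$ and its complement. Its differential is given by
\[
\sum_j(L_j\otimes R_j+R_j\otimes L_j)+\sum_{j\in\cS}C_j\otimes U_j+\sum_{j\notin\cS}U_j\otimes C_j.
\]

The $DD$ bimodule $\mathcal P_i$ over $\B(n,k,s_i\cS)$ and $\B'$ has the following generators whose second idempotent is the complement of $\y$. If $i\in\y$, there is one generator $\gN$, with first idempotent $\y$. If $i\notin\y$, there are generators $\gS,\gW,\gE$, with first idempotents $\y,\y^W,\y^E$ whenever these states exist. The differential has the terms
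\begin{equation}\label{eq:same}
\sum_{j\ne i,i+1}(L_j\otimes R_j+R_j\otimes L_j)+\sum_{j\in\cS}C_{s_i(j)}\otimes U_j+\sum_{j\notin\cS}U_{s_i(j)}\otimes C_j
\end{equation}
between generators of the same type, and the further terms
\begin{equation}\label{eq:DD}
\begin{aligned}
\gN&\mapsto(U_{i+1}\otimes R_i+R_{i+1}R_i\otimes L_{i+1})\gW+(U_i\otimes L_{i+1}+L_iL_{i+1}\otimes R_i)\gE,\\
\gS&\mapsto(R_i\otimes U_{i+1}+L_{i+1}\otimes R_{i+1}R_i)\gW+(L_{i+1}\otimes U_i+R_i\otimes L_iL_{i+1})\gE,\\
\gW&\mapsto(L_i\otimes1)\gS+(1\otimes L_i)\gN,\\
\gE&\mapsto(R_{i+1}\otimes1)\gS+(1\otimes R_{i+1})\gN.
\end{aligned}
\end{equation}

\begin{proposition}[{\cite[Sections 3--6]{OSz}}]\label{prop:OSz}
The bimodule $\mathcal K$ is invertible, and its inverse is an ordinary dg bimodule. There is a homotopy equivalence $\mathcal P^i\boxtimes\mathcal K\simeq\mathcal P_i$. The bimodules $\mathcal P^i$ and $\mathcal N^i$ are mutually inverse up to homotopy.
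\end{proposition}

\subsection{Rouquier complexes}

Let $\mu\colon B_i\to R$ be multiplication, and let $\iota\colon R\to B_i$ be given by $\iota(1)=U_i\otimes1+1\otimes U_{i+1}$. The Rouquier complexes are
\[
X^+_i=(B_i\xrightarrow{\mu}R),\qquad X^-_i=(R\xrightarrow{\iota}B_i).
\]
Let $h$ be the backward map, which is $\iota$ on $X^+_i$ and $\mu$ on $X^-_i$. These are the homotopies used in the $y$-ification of Gorsky and Hogancamp \cite{GH}. They satisfy $h^2=0$ and
\begin{equation}\label{eq:slide}
(dh+hd)\xi=U_{s_i(j)}\,\xi+\xi\,U_j\qquad\text{for }j\in\{i,i+1\}.
\end{equation}

\begin{definition}
Let $\cX^\pm_i=\B(n,k,s_i\cS)\otimes_{\B(n,k)}\bigl(X^\pm_i*\B(n,k)\bigr)$. For $j\in\cS$, let $C_j$ act on the right by $C_{s_i(j)}+h$ if $j\in\{i,i+1\}$, and by $C_j$ otherwise.
\end{definition}

These operators commute and square to zero, and \eqref{eq:slide} gives the Leibniz rule. So $\cX^\pm_i$ is a dg bimodule. It is projective on the left when the differential is forgotten, so it is a $DA$ bimodule whose only operations are $\delta^1_1$ and $\delta^1_2$.

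\subsection{Comparing the bimodules}

\begin{theorem}\label{thm:crossing}
For all $n,k,\cS$ and $i$, there are homotopy equivalences of $DA$ bimodules $\cX^+_i\simeq\mathcal P^i$ and $\cX^-_i\simeq\mathcal N^i$.
\end{theorem}

\begin{proof}
We follow Ozsv\'ath and Szab\'o's method of comparing $DA$ bimodules after tensoring with $\mathcal K$. By Proposition~\ref{prop:OSz}, the first equivalence follows once we show that $\cX^+_i\boxtimes\mathcal K\simeq\mathcal P_i$. All the box tensor products involved are finite sums, because the $DA$ bimodules and the inverse of $\mathcal K$ have finitely many operations. We mark elements of $\B'$ with primes, and put $a=U_i$ and $b=U_{i+1}$.

\emph{Step 1: a change of basis.} Let $\partial$ be the differential of $\cX^+_i\boxtimes\mathcal K$. For $j\in\{i,i+1\}$, it contains $(C_{s_i(j)}+h)U'_j$ if $j\in\cS$. If $j\notin\cS$, it contains $C'_j$ times the right action of $U_j$. Let $\gamma$ be the sum of the $C'_j$ with $j\in\{i,i+1\}\setminus\cS$. The map $h$ commutes with both algebra actions, and $h^2=\gamma^2=0$. So $1+h\gamma$ is an involution, and
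\[
(1+h\gamma)\,\partial\,(1+h\gamma)=\partial+(\mu h+h\mu)\gamma+h\,d\gamma.
\]
By \eqref{eq:slide}, the new differential is the sum of the following three parts:
\begin{itemize}
\item $\mu+(U'_i+U'_{i+1})h$;
\item the last two sums of \eqref{eq:same};
\item the right actions of $L_j$ and $R_j$, multiplied by $R'_j$ and $L'_j$ respectively, for all $j$.
\end{itemize}

\emph{Step 2: generators.} By Lemma~\ref{lem:Bi}, we may choose generators over a state $\y$ as follows:
\[
\begin{array}{c|c|c}
&B_i\otimes_R\sC_\y&\sC_\y\\\hline
i\in\y&\gA=1\otimes1,\quad\gN=1\otimes b+b\otimes1&\gZ=1\\
i\notin\y&\gW=1\otimes1,\quad\gE=1\otimes b&\gS=1.
\end{array}
\]
We omit $\gW$ or $\gE$ when it generates an illicit summand. Then $\gN,\gS,\gW,\gE$ have the same idempotents as in $\mathcal P_i$. Using Theorem~\ref{thm:model}, we record a coefficient in $\B(n,k)$ by the polynomial to which it sends $1$. Thus $L_j$ is recorded as $1$, and $R_j$ as $U_j$.

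For $j\ne i,i+1$, these polynomials lie in $R^i$. So the right actions of $L_j$ and $R_j$ preserve the type of a generator, and they give the first sum of \eqref{eq:same}. The actions for $j=i,i+1$ together multiply the factor $\sC_\y$ by $R'_i+bL'_{i+1}$ if $i\in\y$, and by $aL'_i+R'_{i+1}$ if $i\notin\y$. In $B_i$ we have
\[
1\otimes a+a\otimes1=1\otimes b+b\otimes1,\qquad(1\otimes b+b\otimes1)\,b=a\,(1\otimes b+b\otimes1).
\]
So the terms of the differential other than \eqref{eq:same} are
\begin{align*}
\gA&\mapsto\gZ+R'_i\gW+L'_{i+1}\gE,\\
\gN&\mapsto(R'_i+aL'_{i+1})(b\gW+\gE),\\
\gW&\mapsto\gS+L'_i(a\gA+\gN)+R'_{i+1}\gA,\\
\gE&\mapsto b\gS+abL'_i\gA+R'_{i+1}(b\gA+\gN),\\
\gS&\mapsto(U'_i+U'_{i+1})(a\gW+\gE)+(aL'_i+R'_{i+1})\gZ,\\
\gZ&\mapsto(U'_i+U'_{i+1})\bigl((a+b)\gA+\gN\bigr)+(R'_i+bL'_{i+1})\gS.
\end{align*}

\emph{Step 3: cancellation.} The generators $\gA$ and their differentials generate a contractible submodule, which is a summand when the differential is forgotten. Dividing by it is therefore a homotopy equivalence. In the quotient, $\gA=0$ and $\gZ=R'_i\gW+L'_{i+1}\gE$. Using $L'_iR'_i\gW=U'_i\gW$ and $R'_{i+1}L'_{i+1}\gE=U'_{i+1}\gE$, we are left with \eqref{eq:same} and
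\begin{align*}
\gN&\mapsto(bR'_i+abL'_{i+1})\gW+(aL'_{i+1}+R'_i)\gE,\\
\gS&\mapsto(aU'_{i+1}+R'_{i+1}R'_i)\gW+(U'_i+aL'_iL'_{i+1})\gE,\\
\gW&\mapsto\gS+L'_i\gN,\\
\gE&\mapsto b\gS+R'_{i+1}\gN.
\end{align*}
These formulas are obtained from \eqref{eq:DD} by recording $L_j$ as $1$ and $R_j$ as $U_j$ in the first tensor factor. So the quotient is $\mathcal P_i$, and $\cX^+_i\simeq\mathcal P^i$.

\emph{Step 4: the negative crossing.} There is a standard bimodule map $c\colon R\to B_i\otimes_RB_i$, given by $c(1)=a\otimes1\otimes1+1\otimes1\otimes b$. It satisfies $(\mu\otimes1)c=(1\otimes\mu)c=\iota$. The map $u=(\mathrm{id},c)\colon R\to X^-_i\otimes_RX^+_i$ is Rouquier's homotopy equivalence \cite{Rou}. It holds in any characteristic, since it uses only the splitting of $B_i\otimes_RB_i$ given by $R=R^i\oplus R^ib$.

On $\cX^-_i\boxtimes\cX^+_i$, an element $C_j$ with $j\in\{i,i+1\}$ acts on the right by $C_j+h\otimes1+1\otimes h$. We have $(h\otimes1+1\otimes h)u=\iota+\iota=0$. So $u$ defines a map of dg bimodules from the identity bimodule to $\cX^-_i\boxtimes\cX^+_i$. It is a homotopy equivalence of the underlying type $D$ structures. An $A_\infty$ natural transformation that is invertible on each object is invertible \cite[Chapter I]{Sei}, so $u$ is a homotopy equivalence of $DA$ bimodules. Therefore
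\[
\cX^-_i\simeq\cX^-_i\boxtimes\mathcal P^i\boxtimes\mathcal N^i\simeq\cX^-_i\boxtimes\cX^+_i\boxtimes\mathcal N^i\simeq\mathcal N^i.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:grading}
Soergel bimodules do not carry the Alexander multi-grading, but they do carry a coarser bigrading. Give a monomial in $\B(n,k,\cS)$ the bidegree $(r,s)$, where $r$ counts its factors $C_j$ and $s$ is its degree, with $\deg C_j=2$. These are linear combinations of the Maslov and Alexander gradings. On $\B'$ use $(r-s,-s)$ instead. Every step of the proof is then homogeneous. The generators of $\mathcal P_i$ are all connected by nonzero terms of the differential, so its bigrading is unique up to a shift. Hence the equivalences of Theorem~\ref{thm:crossing} preserve this bigrading up to an overall shift.
\end{remark}

\end{document}
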